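\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Sad}{\mathrm{Sad}}

\begin{document}

\begin{center}
{\LARGE\bf A volume bound for submanifolds\\[0.2cm] in terms of their conformal energy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:} Let $M$ be a compact Riemannian manifold and $2\le k<\dim M$. We determine when the volume of all complete, connected, $k$-dimensional immersed submanifolds of $M$ is bounded by $C(1+\int|A^\circ|^p)$, where $A^\circ$ is the trace-free second fundamental form. This happens if and only if $p\geq k$ and the totally umbilic ones among these submanifolds are compact. The latter condition holds for an open and dense set of metrics. A variant strengthens the area bound of Bangert and Kuwert under its original hypothesis.
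\end{quote}

\tableofcontents

\section{Introduction}\label{sec1}

Let $(M,\bar g)$ be a compact, connected Riemannian manifold of dimension $n$, and let $2\le k<n$. We study smooth immersions $f:F\to M$ of $k$-dimensional manifolds without boundary, and call $f$ complete if $g=f^*\bar g$ is complete. Write the second fundamental form as $A=A^\circ+g\otimes H$, where $H=\frac1k\,\mathrm{trace}(A)$, and put
\begin{equation}
W_p(f)=\int_F|A^\circ|^p\,d\vol_k,\qquad W(f)=W_k(f).
\end{equation}
These energies vanish exactly on totally umbilic immersions. The energy $W$ depends only on the conformal class of $\bar g$. For $k=2$ it is the conformal Willmore functional.

Bangert and Kuwert \cite[Theorem 1.1]{BK} proved that
\begin{equation}\label{eqBK}
\vol_2(F)\le C\int_F|A|^2\,d\vol_2
\end{equation}
for all complete surface immersions, provided that none of them is totally geodesic. We ask whether $A$ can be replaced by $A^\circ$, and what happens in higher dimensions. For closed surfaces, the Gau{\ss} equation gives $\frac12\int|A|^2=W(f)+2\pi\chi(F)-\int\bar K$, where $\bar K$ is the sectional curvature of $M$ on the tangent planes. This bounds the area if $\bar K>0$. In general it does not reduce the question to (\ref{eqBK}), because the last term is of the order of the area. Our main result answers the question for all dimensions, codimensions and exponents.

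\begin{theorem}[Volume bound]\label{thmA}
For $1\le p<\infty$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] There is a constant $C=C(M,\bar g,p)$ such that every complete immersion $f:F\to M$ of a connected $k$-manifold satisfies
$$\vol_k(F)\le C\big(1+W_p(f)\big).$$
\item[\rm(b)] We have $p\geq k$, and there is no complete, totally umbilic immersion of a noncompact, connected $k$-manifold into $M$.
\end{itemize}
In this case $\int_F|A|^k\,d\vol_k$ obeys the same bound, and $F$ is compact if $W_p(f)<\infty$.
\end{theorem}

The additive constant in (a) is needed, since every $M$ contains small spheres for which $W/\vol_k$ is arbitrarily small, see (\ref{eqsphere}). If there are no complete, totally umbilic submanifolds at all, then small spheres are the only obstruction.

\begin{theorem}\label{thmB}
Suppose that no complete $k$-dimensional immersion into $M$ is totally umbilic. Then for every $v>0$ there is $C=C(M,\bar g,v)$ such that
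$$\vol_k(F)\le C\,W(f)$$
for every complete immersion of a connected $k$-manifold $F$, unless $F$ is homeomorphic to $S^k$ and $\vol_k(F)<v$.
\end{theorem}

We show in Section \ref{sec9} that a generic metric has no totally umbilic $k$-dimensional submanifolds, and that for $p\geq k$ condition (b) defines an open and dense set of metrics. Generic nonexistence of totally geodesic submanifolds is due to Murphy and Wilhelm \cite{MW} and to Lytchak and Petrunin \cite{LP}. By work of Souam and Toubiana \cite{ST}, Theorem \ref{thmB} applies to surfaces in non-round Berger spheres and in compact quotients of the Thurston geometries $\mathrm{Nil}_3$ and $\widetilde{\mathrm{SL}}_2(\R)$.

The next result only excludes those totally umbilic submanifolds whose mean curvature stays below a given threshold.

\begin{theorem}\label{thmC}
Let $0\le\Lambda<\infty$, and let $\mathcal U_\Lambda$ be the class of complete, totally umbilic immersions of connected $k$-manifolds into $M$ with $|H|\le\Lambda$.
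\begin{itemize}
\item[\rm(a)] If $\mathcal U_\Lambda$ is empty, there are $\delta>0$ and $C$ such that every complete $k$-dimensional immersion satisfies
$$\vol_k(F)\le C\big(W(f)+\vol_k\{|H|>\Lambda+\delta\}\big).$$
\item[\rm(b)] If all members of $\mathcal U_\Lambda$ have compact domain, there are $\delta>0$ and $C$ such that every complete immersion of a connected $k$-manifold satisfies
$$\vol_k(F)\le C\big(1+W(f)+\vol_k\{|H|>\Lambda+\delta\}\big).$$
\end{itemize}
\end{theorem}

For $k=2$ and $\Lambda=0$, part (a) has the same hypothesis as (\ref{eqBK}). It implies (\ref{eqBK}) by Chebyshev's inequality, and shows that the term $|H|^2$ in the energy can be replaced by a bounded function of $H$. Likewise, part (b) gives a linear bound in \cite[Theorem 1.3]{BK}, where the dependence on the energy is not specified. There is also a counterpart of the local result \cite[Theorem 1.2]{BK}.

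\begin{theorem}\label{thmD}
Suppose that $M$ contains no totally umbilic $k$-dimensional submanifold. Then for every $r>0$ there is $c=c(M,\bar g,r)>0$ such that $\int_{B}|A^\circ|^k\,d\vol_k\geq c$ for every intrinsic ball $B$ of radius $r$ in a complete, connected, immersed $k$-manifold of diameter at least $r$.
\end{theorem}

The constants in these theorems come from a compactness argument and are not explicit.

Mondino \cite{Mon} bounds the mass of curvature varifolds, assuming that there are no nonzero varifolds with vanishing second fundamental form. Estimates for submanifolds with boundary were found by Kuwert and M\"uller \cite{KM} and by Kuwert and Zhang \cite{KZ}. All of these involve the full second fundamental form. Area bounds enter as a hypothesis in the compactness theory for Willmore-type functionals in manifolds, see \cite{CL,MR}. For surfaces in euclidean space with small $W$, sharp rigidity estimates are due to De Lellis and M\"uller \cite{DM} and to Lamm and Sch\"atzle \cite{LS}.

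Our overall plan is that of \cite{BK}. If the volume bound fails, there are large intrinsic balls of small energy, and a Gromov-Hausdorff limit of these balls contradicts the hypothesis. In \cite{BK} both steps rest on two-dimensional tools and on the smallness of $A$. We use instead the critical points of the functions $d^M(a,f(\cdot))^2$, counted on average over $a\in M$. The minima control the volume, the maxima control large mean curvature, and the Morse inequalities bound both in terms of saddle points. Up to an error caused by the curvature of $M$, the number of saddle points is bounded by $W$.

Averaging critical points goes back to Chern and Lashof \cite{ChL}. See \cite{OV} for integral bounds on the number of critical points of intermediate index, and \cite{X} for a recent use of averaged distance functions in euclidean space. Nomizu and Rodriguez \cite{NR} characterized euclidean spheres and planes by the absence of saddle points of distance functions.

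Section \ref{sec2} sets up the counting. Section \ref{sec3} shows that, on a compact submanifold, the error at scale $r$ is only of order $e^{-c/r^2}\vol_k(F)$. This is small enough to survive an iteration with about $1/r$ steps, carried out in Section \ref{sec4}. The resulting estimate takes the place of the Bol-Fiala and Voronoi arguments of \cite{BK}. Sections \ref{sec5} and \ref{sec6} construct totally umbilic limits under an auxiliary flatness assumption, which is removed in Section \ref{sec7}. Section \ref{sec8} combines these results.

\medskip
{\bf Notation.} From now on $F$ and $F_i$ are connected $k$-manifolds. We write $B(x,r)$ for intrinsic open balls in $F$, $B^M(y,r)$ for balls in $M$, and $\omega_k$ for the volume of the unit ball in $\R^k$. For $S\subseteq F$ we put $W_p(S)=\int_S|A^\circ|^p$ and $W(S)=W_k(S)$. We set $F_a^r=f^{-1}(B^M(a,r))$, and let $U(x,r)$ be the component of $F_{f(x)}^r$ that contains $x$. Thus $B(x,r)\subseteq U(x,r)$.

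A complete Riemannian $n$-manifold is {\em normalized} if its sectional curvatures lie in $[-1,1]$ and its injectivity radius is at least $2$. After scaling we may assume that $M$ is normalized. In Sections \ref{sec2}--\ref{sec7} all ambient manifolds are normalized, the immersions $f$ and $f_i$ are complete, and $c,C$ are positive constants depending only on $n$. The radius $r_0=r_0(n)\le\frac1{10}$ will be decreased finitely many times.

\section{Critical points of distance functions}\label{sec2}

For $a\in M$ let $\bar\phi_a=\frac12d^M(a,\cdot)^2$ and $\phi_a=\bar\phi_a\circ f$. A point $x\in F_a^1$ is critical for $\phi_a$ exactly if $a=\exp_{f(x)}\xi$ for a vector $\xi$ in the normal space $N_xF$ with $|\xi|<1$. The Hessian of $\phi_a$ at $x$ is then
$$Q(\xi)=\bar\nabla^2\bar\phi_a|_{T_xF}-\langle A,\xi\rangle .$$
Hessian comparison gives, in the operator norm,
\begin{equation}\label{eqQ}
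\big\|Q(\xi)-(1-\langle H,\xi\rangle)\,g\big\|\le|\xi|\,|A^\circ|+|\xi|^2.
\end{equation}

\begin{lemma}\label{lemjac}
The Jacobian of the normal exponential map at $\xi\in N_xF$, $|\xi|<1$, equals $\theta(\xi)|\det Q(\xi)|$, where $c\le\theta\le C$.
\end{lemma}

\begin{proof}
Let $(x(t),\xi(t))$ be a curve in the normal bundle, and $a(t)=\exp_{f(x(t))}\xi(t)$. Differentiate the identity $\xi=\exp_{f(x)}^{-1}(a)=-\bar\nabla\bar\phi_a(f(x))$. With the shape operator $A_\xi$ this gives
$$(d\exp_{f(x)})_\xi^{-1}\,\dot a=\bar\nabla^2\bar\phi_a(\dot x)-A_\xi\dot x+\nabla_t^\perp\xi .$$
As a linear map of $(\dot x,\nabla^\perp_t\xi)\in T_xF\oplus N_xF$, the right hand side is block triangular with diagonal blocks $Q(\xi)$ and the identity. So $\theta(\xi)=|\det(d\exp_{f(x)})_\xi|$, and Rauch's theorem bounds $\theta$.
\end{proof}

We call a nondegenerate critical point a {\em minimum}, a {\em maximum} or a {\em saddle} if its index is $0$, is $k$, or lies in $\{1,\dots,k-1\}$, respectively. For a Borel set $S\subseteq F$ and $0<r<1$ define
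$$\Min_r(S)=\int_M\#\{\text{minima of $\phi_a$ in }S\cap F_a^r\}\,d\vol_n(a),$$
and define $\Max_r(S)$ and $\Sad_r(S)$ in the same way. By the area formula,
\begin{equation}\label{eqarea}
\Min_r(S)=\int_S\int_{\{\xi\in N_xF\,:\,|\xi|<r,\ Q(\xi)>0\}}\theta(\xi)\,|\det Q(\xi)|\,d\xi\,d\vol_k(x).
\end{equation}
The same formula holds for $\Max_r$ with $Q$ negative definite, and for $\Sad_r$ with $Q$ indefinite. If $Q(\xi)$ is indefinite, (\ref{eqQ}) implies
\begin{equation}\label{eqindef}
|1-\langle H,\xi\rangle|\le|\xi||A^\circ|+|\xi|^2,\qquad|\det Q(\xi)|\le2^k\big(|\xi||A^\circ|+|\xi|^2\big)^k.
\end{equation}
We will compare these counts with the measure
$$\mu_r(S)=\int_S\big(r^{-k}+|A|^k\big)\,d\vol_k .$$

\begin{lemma}\label{lemcount}
For $0<r\le r_0$ and every Borel set $S\subseteq F$,
\begin{align}
r^{-n}\Sad_r(S)&\le C\big(W(S)+r^k\vol_k(S)\big),\label{eqsad}\\
\mu_r(S)&\le C\big(r^{-n}\Min_r(S)+W(S)\big),\label{eqmin}\\
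\int_{S\cap\{|H|\geq8/r\}}|H|^k&\le C\big(r^{-n}\Max_r(S)+W(S)\big).\label{eqmax}
\end{align}
\end{lemma}

\begin{proof}
We compare the integrands at a point $x$. Inequality (\ref{eqsad}) follows from (\ref{eqindef}).

For (\ref{eqmin}) we may assume $r|A^\circ|\le\frac18(1+r|H|)$, since otherwise $r^{-k}+|A|^k\le C|A^\circ|^k$. The normal vectors with $|\xi|<r$ and $\langle H,\xi\rangle\le-\frac r2|H|$ form a set of measure at least $cr^{n-k}$. On this set $Q(\xi)\geq\frac14(1+r|H|)g$ by (\ref{eqQ}). So the inner integral in (\ref{eqarea}) is at least $cr^{n-k}(1+r|H|)^k\geq cr^n(r^{-k}+|A|^k)$.

For (\ref{eqmax}) we may assume $r|H|\geq8$ and $|A^\circ|\le\frac18|H|$. Then $-Q(\xi)\geq\frac18r|H|g$ whenever $|\xi|<r$ and $\langle H,\xi\rangle\geq\frac r2|H|$, and we conclude as before.
\end{proof}

Fix $r<1$. By Sard's theorem, for almost every $a$ the function $\phi_a$ is a Morse function on $F_a^1$. For almost every $a$ it also has $r^2/2$ as a regular value, because the image of $\{|\xi|=r\}$ is a null set. For such $a$, let $\Omega$ be a relatively compact component of $F_a^r$. Then $\bar\Omega$ is a compact, connected manifold, with nonempty boundary unless $\Omega=F$. It is homotopy equivalent to a complex with one $j$-cell for each critical point of index $j$ in $\Omega$, see \cite[\S3]{Mil}. If $m_j$ is the number of these points and $b_j$ are the Betti numbers of $\bar\Omega$ modulo $2$, then $m_0-m_1\le b_0$ and $m_k-m_{k-1}\le b_k$. Since $k\geq2$, the indices $1$ and $k-1$ belong to saddles. Thus, in $\Omega$,
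\begin{equation}\label{eqmorse}
\#\,\text{minima}\le1+\#\,\text{saddles},\qquad
\#\,\text{maxima}\le\#\,\text{saddles}+\begin{cases}1&\text{if }\Omega=F,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lemmax}
{\rm(a)} If $F$ is compact and $r<1$, then $\Max_r(F)\le\Sad_r(F)+Cr^n$.

{\rm(b)} Let $s>0$ and $r\le r_0$. If $U=U(x,s+2r)$ is relatively compact and $U\neq F$, then
$$\int_{U(x,s)\cap\{|H|\geq8/r\}}|H|^k\le C\big(W(U)+r^k\vol_k(U)\big).$$
\end{lemma}

\begin{proof}
The points $a$ with $F_a^r=F$ lie in a ball of radius $r$, so (a) follows by integrating (\ref{eqmorse}). In (b), every component of $F_a^r$ that meets $U(x,s)$ is contained in $U$. Hence (\ref{eqmorse}) gives $\Max_r(U(x,s))\le\Sad_r(U)$. Now use (\ref{eqmax}) and (\ref{eqsad}).
\end{proof}

\section{An upper bound for the number of saddle points}\label{sec3}

The volume term in (\ref{eqsad}) is too large for the iteration in Section \ref{sec4}. It comes from nearly umbilic points, where $Q$ passes from positive to negative definite within a very short interval on a normal ray. A slightly longer interval just beyond it produces many more maxima. This observation leads to the following improvement.

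\begin{proposition}\label{propsad}
If $F$ is compact and $2r\le r_0$, then
$$r^{-n}\Sad_r(F)\le C\big(1+W(f)+e^{-c/r^2}\vol_k(F)\big).$$
\end{proposition}

\begin{lemma}\label{lemray}
There is $K=K(n)$ such that, for $r_0$ small enough and $t\le r_0$,
$$\Sad_t(F)\le Ct^nW(f)+\tfrac12\Max_{t+Kt^3}(F).$$
\end{lemma}

\begin{proof}
Use polar coordinates $\xi=s\nu$, $|\nu|=1$, in (\ref{eqarea}). We fix $x$ and $\nu$, and compare integrals of $\theta(s\nu)|\det Q(s\nu)|s^{n-k-1}$ with respect to $s$.

Consider the $s\in(0,t)$ for which $Q(s\nu)$ is indefinite. By (\ref{eqindef}), those with $s\le|A^\circ|$ contribute at most $Ct^n|A^\circ|^k$. Let $I$ be the set of the remaining ones, and suppose $I\neq\emptyset$. For $s\in I$ we have $|1-s\langle H,\nu\rangle|\le2s^2$. Thus $\rho=\langle H,\nu\rangle^{-1}$ is positive, and
$$I\subseteq[\rho-3\rho^3,\rho+3\rho^3],\qquad\rho\le2t,\qquad|A^\circ|\le2\rho .$$
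Since $|\det Q|\le C\rho^{2k}$ on $I$, the set $I$ contributes at most $C\rho^{n+k+2}$.

Now let $\ell>8$ and assume $8\ell r_0^2\le1$. For $s\in[\rho+\ell\rho^3,\rho+2\ell\rho^3]$ we have $s\le2\rho$ and $s\langle H,\nu\rangle-1\geq\ell\rho^2$. So (\ref{eqQ}) gives $-Q(s\nu)\geq(\ell-8)\rho^2g$. This interval therefore contributes at least $c\,\ell(\ell-8)^k\rho^{n+k+2}$ to the count of maxima. Choose $\ell=\ell(n)$ so that this is at least twice the contribution of $I$. The interval lies in $(0,t+Kt^3)$ for $K=8(2\ell+3)$. Finally, decrease $r_0$ so that $Kr_0^2\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propsad}]
By Lemmas \ref{lemray} and \ref{lemmax}(a), for $t\in[r,2r]$ we have
$$\Sad_t(F)\le Cr^n(1+W(f))+\tfrac12\Sad_{t+8Kr^3}(F).$$
Start at $t=r$ and apply this $m=\lfloor(8Kr^2)^{-1}\rfloor$ times. The result is
$$\Sad_r(F)\le2Cr^n(1+W(f))+2^{-m}\Sad_{2r}(F),$$
and (\ref{eqsad}) bounds the last term.
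\end{proof}

\section{A volume estimate in terms of nets}\label{sec4}

For $T\subseteq F$ let $T^r=\bigcup_{x\in T}B(x,r)$. The following estimate needs no assumption on totally umbilic submanifolds.

\begin{proposition}\label{propnet}
For every $R>0$ there is a constant $C(n,R)$ such that, if $S\subseteq F$ is finite and $S^R=F$, then
$$\vol_k(F)+\int_F|A|^k\le C(n,R)\big(\#S+W(f)\big).$$
\end{proposition}

We first record a standard lower bound.

\begin{lemma}\label{lemlower}
There is $c_0=c_0(n)\in(0,1)$ such that $\mu_r(B(x,r))\geq c_0$ for all $x\in F$ and $0<r\le1$.
\end{lemma}

\begin{proof}
The Sobolev inequality of Hoffman and Spruck \cite{HS} states that
$$\|\varphi\|_{L^{k/(k-1)}}\le C\int_F(|\nabla\varphi|+|H|\varphi)$$
for Lipschitz functions $\varphi\geq0$ whose support is compact and has volume at most $c$. Suppose $\mu_r(B(x,r))<c_0$ with $c_0$ small. Then the inequality applies to functions supported in $B(x,r)$, and H\"older's inequality lets us absorb the term $|H|\varphi$. So $v(t)=\vol_k(B(x,t))$ satisfies $v^{(k-1)/k}\le Cv'$ for almost all $t<r$. This gives $v(r)\geq(r/kC)^k$, which is impossible if $c_0$ is small enough.
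\end{proof}

\begin{proof}[Proof of Proposition \ref{propnet}]
The manifold $F$ is complete and bounded, hence compact. Let $8r\le r_0$ and $\emptyset\neq T\subseteq F$. If $x\in T^{2r}\cap F_a^r$, there is $x'\in T$ with
$$B(x',r)\subseteq B(x,3r)\subseteq F_a^{4r}.$$
So the component of $F_a^{4r}$ through $x$ contains a ball of radius $r$ centered in $T$. The number of components with this property is at most $\#(T\cap F_a^{4r})$. By Lemma \ref{lemlower} it is also at most $c_0^{-1}\mu_r(T^r\cap F_a^{4r})$. Sum the first inequality in (\ref{eqmorse}) over these components and integrate over $a$. This yields
$$\Min_r(T^{2r})\le Cr^n\min\{\#T,\mu_r(T^r)\}+\Sad_{4r}(F).$$
Together with (\ref{eqmin}) and Proposition \ref{propsad} we obtain, for some $C_1=C_1(n)\geq1$,
$$\mu_r(T^{2r})\le C_1\big(\min\{\#T,\mu_r(T^r)\}+X\big),\qquad X=1+W(f)+e^{-c/r^2}\vol_k(F).$$
Put $a_j=\mu_r(S^{jr})$. The choice $T=S$ gives $a_2\le C_1(\#S+X)$. The choice $T=S^{jr}$ gives $a_{j+2}\le C_1(a_{j+1}+X)$ for $j\geq1$. Hence $a_j\le(2C_1)^j(\#S+X)$, and
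$$\vol_k(F)+\int_F|A|^k\le\mu_r(F)\le(2C_1)^{2+R/r}\big(\#S+1+W(f)+e^{-c/r^2}\vol_k(F)\big).$$
Choose $r=r(n,R)$ so small that $(2C_1)^{2+R/r}e^{-c/r^2}\le\frac12$, and absorb the last term.
\end{proof}

\begin{corollary}\label{cornet}
Let $\sigma$ be a finite Borel measure on $F$, and let $R,\ve>0$. Suppose that $\diam F\le R$, or that $\sigma(B(x,R))\geq\ve$ for all $x\in F$. Then $F$ is compact, and
$$\vol_k(F)+\int_F|A|^k\le C(n,2R)\big(1+\ve^{-1}\sigma(F)+W(f)\big).$$
\end{corollary}

\begin{proof}
A maximal set $S$ of points with mutual distances at least $2R$ satisfies $S^{2R}=F$ and $\#S\le1+\ve^{-1}\sigma(F)$.
\end{proof}

\section{Local limits of almost umbilic immersions}\label{sec5}

We use two theorems of Allard \cite{All}, see also \cite[\S\S17, 24, 42]{Sim}. First, a sequence of integral $k$-varifolds with locally bounded mass and first variation subconverges to an integral varifold. Second, there is $\eta_0=\eta_0(n)>0$ with the following property. Let $V$ be an integral $k$-varifold in the ball $B_t\subseteq\R^n$ with $0$ in its support. Suppose that its first variation is represented by a mean curvature $H_V$, and that
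\begin{equation}\label{eqallard}
\|V\|(B_t)\le(1+\eta_0)\,\omega_kt^k,\qquad t\int|H_V|^{k+1}\,d\|V\|\le\eta_0 .
\end{equation}
Then, near $0$, $V$ is a $C^1$-submanifold with multiplicity one.

Fix $\eta=\frac14\min\{\eta_0,c_0\}$, and decrease $r_0$ so that $2\omega_kr_0^k\le c_0/2$.

\begin{definition}
The flatness radius $\tau(x)$ of $f$ at $x\in F$ is the supremum of all $t\in(0,r_0]$ such that, for every $s\in(0,t]$,
\begin{equation}\label{eqflat}
\vol_k(U(x,s))\le(1+\eta)\,\omega_ks^k\qquad\text{and}\qquad\int_{U(x,s)}|A|^k\le\eta .
\end{equation}
\end{definition}

The conditions (\ref{eqflat}) are scale invariant. Since $f$ is locally a smooth embedding, $\tau$ has a positive lower bound on each compact subset of $F$.

\begin{lemma}\label{lemflat}
There is $L=L(n)\geq1$ such that $2s<\tau(x)$ implies
$$U(x,s)\neq F,\qquad U(x,s)\subseteq B(x,Ls),\qquad cs^k\le\vol_k(B(x,s))\le Cs^k.$$
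\end{lemma}

\begin{proof}
We have $\mu_1(U(x,s))<c_0$, so $U(x,s)\ne F$ by Lemma \ref{lemlower}. The volume bounds follow from the same lemma and (\ref{eqflat}). Suppose that the connected set $U(x,s)$ is not contained in $B(x,2js)$. Then it contains points at distances $0,2s,\dots,2js$ from $x$. The balls of radius $s$ about these points are disjoint subsets of $U(x,2s)$. Hence $(j+1)c_0\le\mu_s(U(x,2s))\le C$, which bounds $j$.
\end{proof}

From here to the end of Section \ref{sec7} we consider immersions $f_i:F_i\to(M_i,\bar g_i)$, where the $(M_i,\bar g_i)$ converge smoothly, in the pointed sense, to $(M_\infty,\bar g_\infty)$. We identify larger and larger balls in $M_i$ with open subsets of $M_\infty$, so that $\bar g_i\to\bar g_\infty$ in $C^\infty_{\rm loc}$. In our applications the $\bar g_i$ are either metrics on a fixed compact manifold, or blow-ups with limit $\R^n$.

\begin{proposition}\label{proplocal}
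Let $x_i\in F_i$ and $s>0$ satisfy $f_i(x_i)\to y\in M_\infty$, $\tau(x_i)>6s$ and $W(U(x_i,3s))\to0$. Then, for every sufficiently small $t\in(0,s)$, a subsequence of the $f_i|U(x_i,t)$ converges to a varifold $V$ in $B^{M_\infty}(y,t)$. Near $y$, $V$ is a smooth, totally umbilic, $k$-dimensional submanifold $\Sigma\ni y$ with multiplicity one.

If in addition $\Lambda_i\to\Lambda<\infty$ and $\vol_k(U(x_i,s)\cap\{|H_i|>\Lambda_i\})\to0$, then $|H|\le\Lambda$ on $\Sigma$.
\end{proposition}

\begin{proof}
{\em Step 1: Higher integrability of the mean curvature.} Put $U_i=U(x_i,s)$. By Lemma \ref{lemflat} we can apply Lemma \ref{lemmax}(b) with $r=8/\lambda\le s$. This gives
\begin{equation}\label{eqtail}
\limsup_{i\to\infty}\int_{U_i\cap\{|H_i|\geq\lambda\}}|H_i|^k\le C\lambda^{-k}\qquad\text{for }\lambda\geq8/s .
\end{equation}
In particular $\limsup_i\vol_k(U_i\cap\{|H_i|\geq\lambda\})\le C\lambda^{-2k}$. Since $k+1<2k$, the layer cake formula and Fatou's lemma bound $\limsup_i\int_{U_i}\min\{|H_i|,T\}^{k+1}$ independently of $T$. Let $H_i'=H_i$ where $|H_i|\le T_i$, and $H_i'=0$ elsewhere. If $T_i\to\infty$ slowly enough, this bound and (\ref{eqtail}) yield
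\begin{equation}\label{eqsplit}
\sup_i\|H_i'\|_{L^{k+1}(U_i)}<\infty,\qquad\|A_i-g_i\otimes H_i'\|_{L^1(U_i)}\to0 .
\end{equation}
Under the additional assumption we take $T_i=\Lambda_i$ instead. Then (\ref{eqsplit}) follows from (\ref{eqflat}) and H\"older's inequality.

\smallskip
{\em Step 2: The limit is a $C^1$-graph.} Use $\bar g_\infty$-normal coordinates at $y$, and let $V_i$ be the euclidean varifold of $f_i|U(x_i,t)$. This map is proper as a map into $B^{M_i}(f_i(x_i),t)$, a set that eventually contains any given compact subset of $B_t$. Its euclidean second fundamental form is bounded by a constant times $1+|A_i|$. So a subsequence of the $V_i$ converges to an integral varifold $V$ in $B_t$.

By (\ref{eqsplit}), the first variation of $V$ is represented by a mean curvature whose $L^{k+1}$-norm is bounded independently of $t$. By (\ref{eqflat}), $\|V\|(B_t)\le(1+Ct^2)(1+\eta)\omega_kt^k$. By Lemma \ref{lemflat}, the support of $V$ contains $0$. So (\ref{eqallard}) holds for small $t$. After a rotation of the coordinates $(z,v)\in\R^k\times\R^{n-k}$, the varifold $V$ is near $0$ the graph $\Sigma$ of a $C^1$-function $v=u(z)$, with multiplicity one.

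We may assume that $H_i'V_i\to hV$ as vector valued measures on the Grassmann bundle. Here $h\in L^{k+1}(V)$ is $\bar g_\infty$-normal, and $|h|\le\Lambda$ under the additional assumption.

\smallskip
{\em Step 3: The limit equation.} For a slope $q\in\R^{(n-k)\times k}$ let $\pi(z,v)=v-qz$. On a smooth graph $v=v(z)$ with $q=Dv$, the kernel of $\pi$ is the tangent space. Therefore
\begin{equation}\label{eqgraph}
\partial_j\partial_lv=\pi A_{jl}+b_{jl}(z,v,Dv),
\end{equation}
where the smooth functions $b_{jl}$ are determined by the Christoffel symbols of the ambient metric. The induced metric $g_{jl}$ is also a smooth function of $(z,v,Dv)$.

We pass to the limit as in the theory of curvature varifolds \cite{Hut}. Let $\psi(z,v,q)$ be smooth with compact support, and zero unless $(z,v)$ is close to $0$. On the open subset of $U(x_i,t)$ where $z$ is a local coordinate system, the divergence theorem gives
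$$\int\Big(\psi_{z^j}+\psi_v\cdot q_j+\sum_l\psi_{q_l}\cdot\big(\pi(A_i)_{jl}+(b_i)_{jl}\big)\Big)\,|dz|=0 .$$
By (\ref{eqsplit}), the same identity holds on $\Sigma$ with $g_{jl}h$ in place of $(A_i)_{jl}$. Choose $\psi$ to agree near the $1$-jet of $u$ with $\zeta(z)$ times a component of $q_l$, where $\zeta$ is a test function. We find that, weakly,
\begin{equation}\label{equmb}
\partial_j\partial_lu=g_{jl}\,w+b_{jl},\qquad w=\pi h\in L^{k+1}_{\rm loc}.
\end{equation}

{\em Step 4: Smoothness.} By (\ref{equmb}), the functions $g_{jl}$, $g^{jl}$, $b_{jl}$, evaluated along $u$, belong to the Sobolev space $W^{1,k+1}_{\rm loc}$, and their derivatives are affine in $w$. As $k+1\geq2$, we may test the identity
$$\partial_m(g_{jl}w+b_{jl})=\partial_l(g_{jm}w+b_{jm})$$
with $\zeta g^{jl}$ and sum over $j$ and $l$. This gives
$$(k-1)\,\partial_mw=P_m(z,u,Du,w),$$
where $P_m$ is a polynomial of degree at most two in $w$ with smooth coefficients. So $w\in L^\alpha_{\rm loc}$ with $\alpha\geq k+1$ implies $w\in W^{1,\alpha/2}_{\rm loc}$. As long as $\alpha<2k$, the Sobolev embedding lowers $1/\alpha$ by at least $\frac1k-\frac1{k+1}$. After finitely many steps $w$ is locally bounded, hence locally Lipschitz. The two equations now show inductively that $u$ and $w$ are smooth. Comparing (\ref{equmb}) with (\ref{eqgraph}), we see that $\Sigma$ has second fundamental form $g\otimes h$.
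\end{proof}

\section{Convergence to a complete immersion}\label{sec6}

Fix $p\geq k$. We consider base points $o_i\in F_i$ such that
\begin{equation}\label{eqsmall}
f_i(o_i)\text{ converges in }M_\infty,\quad\text{and}\quad W_p(B(o_i,R))\to0\text{ for every }R>0 .
\end{equation}
Sometimes we also assume that, for some sequence $\Lambda_i\to\Lambda<\infty$,
\begin{equation}\label{eqH}
\vol_k\big(B(o_i,R)\cap\{|H_i|>\Lambda_i\}\big)\to0\quad\text{for every }R>0 .
\end{equation}

\begin{proposition}\label{propGH}
Assume {\rm(\ref{eqsmall})}, and that $\liminf_i\inf_{B(o_i,R)}\tau>0$ for every $R$. Then, for a subsequence, $(F_i,o_i,\vol_k)$ converges in the pointed measured Gromov-Hausdorff sense to a proper length space $(Y,d_Y,o)$ with a Radon measure $m$, and the $f_i$ converge to a map $f:Y\to M_\infty$. The space $Y$ is a smooth $k$-manifold, and $f$ is a complete, totally umbilic immersion. The distance $d_f$ and the volume $\vol_k^f$ of $f^*\bar g_\infty$ satisfy
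\begin{equation}\label{eqcompare}
d_Y\le L\,d_f,\qquad m\le\vol_k^f .
\end{equation}
If {\rm(\ref{eqH})} holds, then $|H|\le\Lambda$ on $Y$.
\end{proposition}

\begin{proof}
Fix $R$. By Lemma \ref{lemflat}, for large $i$ the balls of radius $s$ centered in $B(o_i,R)$ have volume comparable to $s^k$, for all $s$ below a bound independent of $i$. So each such ball of sufficiently small radius is covered by a bounded number of balls of half its radius. Since the $F_i$ are length spaces, iteration bounds the covering numbers and the volumes of all balls about $o_i$ of fixed radius. Gromov's compactness theorem \cite[\S8.1]{BBI}, weak compactness of measures and the Arzel\`a-Ascoli theorem now provide $Y$, $m$ and a $1$-Lipschitz map $f$. Passing to further subsequences does not change these limits.

Let $x\in Y$ and $x_i\to x$. By Lemma \ref{lemflat} and H\"older's inequality, Proposition \ref{proplocal} applies to the $x_i$. We get a limit $V$ of the $f_i|U(x_i,t)$ and a radius $t'<t$ such that, in $B^{M_\infty}(f(x),t')$, the varifold $V$ is a totally umbilic submanifold $\Sigma$ with multiplicity one. Let $O\subseteq Y$ be the open ball of radius $t'/2$ about $x$. We claim that $f$ maps $O$ homeomorphically onto an open subset of $\Sigma$.

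Let $x'\in O$ and $x_i'\to x'$. For small $\ve$ and large $i$ we have $U(x_i',\ve)\subseteq U(x_i,t)$. By Proposition \ref{proplocal}, these smaller sets subconverge to a varifold $V'\le V$, which near $f(x')$ is a $k$-dimensional submanifold $\Sigma'\ni f(x')$. So $f(x')\in\Sigma$, and $\Sigma'$ is a neighborhood of $f(x')$ in $\Sigma$. Since $U(x_i',\ve)\subseteq B(x_i',L\ve)$, the image under $f$ of the closed $L\ve$-ball about $x'$ contains $\Sigma'$. Thus $f:O\to\Sigma$ is an open map.

Suppose next that $x''\in O$, $x''\neq x'$ and $f(x'')=f(x')$. If $2L\ve<d_Y(x',x'')$, the sets $U(x_i',\ve)$ and $U(x_i'',\ve)$ are eventually disjoint. Their limits then satisfy $V'+V''\le V$, so $V$ has density at least two at $f(x')$. This contradiction proves the claim.

The maps $f:O\to\Sigma$ form a smooth atlas, since the transition maps are restrictions of the identity of $M_\infty$ to open subsets of smooth submanifolds. For this atlas $f$ is a totally umbilic immersion, with $|H|\le\Lambda$ if (\ref{eqH}) holds. If $\varphi\geq0$ is continuous with compact support in $B^{M_\infty}(f(x),t')$, then
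$$\int_O\varphi\circ f\,dm\le\lim_{i\to\infty}\int_{U(x_i,t)}\varphi\circ f_i\,d\vol_k=\int_\Sigma\varphi\,d\vol_k .$$
Hence $m\le\vol_k^f$.

Finally, consider an arc in $Y$ from $x$ to $x'$ whose image under $f$ has length less than $s$. Let $x_i\to x$ and $x_i'\to x'$, and assume $2s<\liminf_i\tau(x_i)$. Approximating the arc uniformly by broken geodesics in $F_i$, we see that $x_i'\in U(x_i,s)$ for large $i$. So $d_Y(x,x')\le Ls$. Subdividing an arbitrary smooth path into short arcs gives $d_Y\le Ld_f$. In particular, closed $d_f$-bounded sets are compact, and $f$ is complete.
\end{proof}

\section{A lower bound for the flatness radius and proof of Theorem \ref{thmD}}\label{sec7}

We remove the assumption on $\tau$ by a blow-up argument, patterned on the harmonic radius estimate in \cite{And}. As before, $p\geq k$.

\begin{proposition}\label{proptau}
Suppose that $\liminf_i\diam F_i>0$, that $f_i(x_i)$ stays bounded in $M_\infty$, and that $W_p(B(x_i,\rho))\to0$ for some $\rho>0$. Then $\liminf_i\tau(x_i)>0$.
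\end{proposition}

\begin{proof}
Otherwise we may assume $\tau(x_i)\to0$. The function $(\rho-d(x_i,\cdot))/\tau$ is bounded on $B(x_i,\rho)$. Choose a point $o_i$ where it is at least half its supremum, and put $\tau_i=\tau(o_i)$ and $\ell_i=\rho-d(x_i,o_i)$. Then
$$\ell_i/\tau_i\to\infty,\qquad\tau_i\to0,\qquad\tau\geq\tau_i/4\ \text{ on }B(o_i,\ell_i/2).$$
For the rest of the proof we use the metrics $\tau_i^{-2}\bar g_i$, with base points $f_i(o_i)$. They converge to the euclidean metric on $\R^n$. The rescaling multiplies $W_p$ by $\tau_i^{p-k}\le1$, so Proposition \ref{propGH} applies. By the definition of $\tau_i$, for large $i$ one of the conditions (\ref{eqflat}) fails at $o_i$ for some radius $s_i\in[1,2]$. We may assume $s_i\to s$.

The limit $f:Y\to\R^n$ is complete and totally umbilic. So it covers a $k$-plane or a round $k$-sphere, and the covering is trivial since $k\geq2$. The rescaled diameters tend to infinity, so $Y$ is noncompact. Thus $f$ is an isometry from $(Y,d_f)$ onto a plane.

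For each $R>0$ we have $U(o_i,R)\subseteq B(o_i,LR+1)$ when $i$ is large. Otherwise, by connectedness, we would obtain a limit point $x\in Y$ with $d_Y(o,x)=LR+1$ and $|f(x)-f(o)|\le R$, contrary to (\ref{eqcompare}). It follows that, for large $i$, the sets $U(o_i,R)$ are relatively compact, differ from $F_i$ and have bounded volume, and that $W(U(o_i,R))\to0$. Moreover, (\ref{eqcompare}) gives
$$\limsup_{i\to\infty}\vol_k(U(o_i,s_i))\le m\{x\in Y:|f(x)-f(o)|\le s\}\le\omega_ks^k .$$
So the first condition in (\ref{eqflat}) holds for large $i$.

For fixed $T>0$, apply Lemma \ref{lemmax}(b) in the original metric with the radii $2\tau_i$ and $r=T\tau_i$. In the rescaled metric, with $U_i=U(o_i,2+2T)$, it reads
$$\int_{U(o_i,2)\cap\{|H_i|\geq8/T\}}|H_i|^k\le C\big(W(U_i)+T^k\tau_i^{2k}\vol_k(U_i)\big).$$
The right hand side tends to zero. Hence $\limsup_i\int_{U(o_i,2)}|A_i|^k\le CT^{-k}$. Since $T$ is arbitrary, the second condition in (\ref{eqflat}) also holds for large $i$. This contradicts the choice of $s_i$.
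\end{proof}

\begin{theorem}\label{thmcompact}
If {\rm(\ref{eqsmall})} holds and $\liminf_i\diam F_i>0$, then all conclusions of Proposition \ref{propGH} are valid. The limit $Y$ is compact if the diameters of the $F_i$ are bounded, and noncompact if they tend to infinity.
\end{theorem}

\begin{proof}
Apply Proposition \ref{proptau} to points $x_i\in B(o_i,R)$ at which $\tau$ is at most twice its infimum over this ball. This verifies the remaining hypothesis of Proposition \ref{propGH}. The last statement follows from the Gromov-Hausdorff convergence, as the $F_i$ are connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
If the statement fails, there are $f_i:F_i\to M$ and $x_i\in F_i$ such that $\diam F_i\geq r$, $W(B(x_i,r))\to0$, and $f_i(x_i)$ converges. By Proposition \ref{proptau} there is $s>0$ with $3Ls<r$ and $\tau(x_i)>6s$ for all $i$. Then $U(x_i,3s)\subseteq B(x_i,r)$, and Proposition \ref{proplocal} yields a totally umbilic submanifold of $M$.
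\end{proof}

\section{Proofs of Theorems \ref{thmA}--\ref{thmC}}\label{sec8}

Now $M$ is compact and normalized, and constants may depend on $M$, $p$ and $\Lambda$. We pass to subsequences without further mention.

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (b). We claim that there is an integer $i$ such that every complete immersion with $\diam F>i$ satisfies $W_p(B(x,i))\geq1/i$ for all $x\in F$. Indeed, Theorem \ref{thmcompact} would turn a sequence of counterexamples into a complete, totally umbilic immersion of a noncompact, connected manifold.

Let $W_p(f)<\infty$. By Corollary \ref{cornet} with $\sigma=W_p$, the manifold $F$ is compact and
$$\vol_k(F)+\int_F|A|^k\le C\big(1+W_p(f)+W(f)\big).$$
For every $\ve>0$ we have $W(f)\le\ve^k\vol_k(F)+\ve^{k-p}W_p(f)$. Taking $\ve$ small proves (a) and the last sentence of the theorem.

Conversely, assume (a). Suppose that $f$ is complete and totally umbilic, with $F$ noncompact. Proposition \ref{proptau}, applied to the constant sequence $f_i=f$, gives $\inf_F\tau>0$. By Lemma \ref{lemflat}, $F$ then has infinite volume, which contradicts (a).

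It remains to exclude $p<k$. In normal coordinates at a point of $M$, let $S_r$ be the euclidean sphere of radius $r$ about $0$ in $\R^{k+1}\times\{0\}$. Along $S_r$ the metric is euclidean up to $O(r^2)$, and the Christoffel symbols are $O(r)$. Hence $|A^\circ|\le Cr$, and for small $r$
\begin{equation}\label{eqsphere}
\vol_k(S_r)\geq cr^k,\qquad W_p(S_r)\le Cr^{k+p}.
\end{equation}
Take $\lceil r^{-k-p/2}\rceil$ copies of $S_r$. As $r\to0$, their total volume tends to infinity and their total energy $W_p$ tends to zero.

For fixed $r$ we join consecutive copies by necks, placed at distinct points of $S_r$. Fix a regular curve $(\alpha,\beta):\R\to(0,\infty)\times\R$ that equals $(|s|,0)$ for $|s|\geq1$. In a chart in which $S_r$ is $\R^k\times\{0\}$, remove the disk of radius $\ve$ from two copies and insert
$$[-1,1]\times S^{k-1}\ni(s,e)\mapsto\ve\,(\alpha(s)e,\beta(s),0)\in\R^k\times\R\times\R^{n-k-1}.$$
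This changes the volume by $O(\ve^k)$ and $W_p$ by $O(\ve^{k-p})$. If $p<k$, a sufficiently small $\ve=\ve(r)$ therefore gives immersions of $S^k$ with $\vol_k\to\infty$ and $W_p\to0$. So (a) forces $p\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $W(f_i)<\vol_k(F_i)/i$, where no $F_i$ is a topological sphere of volume less than $v$. By Theorem \ref{thmA} the volumes are bounded, so $W(f_i)\to0$. Theorem \ref{thmcompact} and the hypothesis imply $D_i=\diam F_i\to0$. Proposition \ref{propnet}, applied in the metric $D_i^{-2}\bar g$ with $\#S=1$, gives $\vol_k(F_i)\le CD_i^k\to0$.

Now (\ref{eqsad}) shows that $D_i^{-n}\Sad_{2D_i}(F_i)\to0$. On the other hand, $f_i(F_i)\subseteq B^M(a,2D_i)$ for all $a$ in a ball of radius $D_i$. So for large $i$ there is $a$ such that $\phi_a$ is a Morse function on $F_i$ without saddles. By (\ref{eqmorse}) it has exactly two critical points. Reeb's theorem \cite[Theorem 4.1]{Mil} says that $F_i$ is then homeomorphic to $S^k$, a contradiction.
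\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For any immersion consider the measures
$$\sigma_i(S)=W(S)+\vol_k\big(S\cap\{|H|>\Lambda+1/i\}\big).$$

(b) By Theorem \ref{thmcompact}, now with (\ref{eqH}), there is $i$ such that $\diam F>i$ implies $\sigma_i(B(x,i))\geq1/i$ for all $x\in F$. Corollary \ref{cornet} gives the assertion for $\delta=1/i$, and hence for all smaller $\delta$ with the same constant.

(a) Both sides of the inequality are additive over components, so it suffices to treat connected domains. Suppose that $\sigma_i(F_i)<\vol_k(F_i)/i$ for a sequence $f_i$. By (b) the volumes are bounded for large $i$, so $\sigma_i(F_i)\to0$. Since $\mathcal U_\Lambda$ is empty, Theorem \ref{thmcompact} implies $D_i=\diam F_i\to0$.

Pass to the metrics $D_i^{-2}\bar g$. The $F_i$ then have diameter one, and bounded volume by Proposition \ref{propnet}. We still have $W(f_i)\to0$, and
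$$\vol_k\{|H_i|>D_i(\Lambda+1)\}\le\vol_k(F_i)/i\to0 .$$
Theorem \ref{thmcompact} produces a totally geodesic immersion of a compact manifold into $\R^n$, which is impossible.
\end{proof}

\section{Generic metrics}\label{sec9}

We finish by showing that the hypotheses of our theorems are usually satisfied. The argument is a dimension count for jets, of the kind used in the totally geodesic case, compare \cite{LP}.

\begin{proposition}
Let $M$ be a compact $n$-manifold, and give the space of its Riemannian metrics the $C^\infty$-topology. The metrics without totally umbilic $k$-dimensional submanifolds form a residual set. For $p\geq k$, the metrics satisfying the conditions of Theorem \ref{thmA} form an open and dense set.
\end{proposition}

\begin{proof}
Suppose that $\bar g_i\to\bar g$, and that each $\bar g_i$ admits a complete, totally umbilic immersion of a noncompact, connected $k$-manifold. After a common scaling all these metrics are normalized, and Theorem \ref{thmcompact} gives such an immersion for $\bar g$. This proves openness. By Baire's theorem it remains to prove the first statement.

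For an integer $m$, let $\mathcal P$ be the space of symmetric $2$-tensor fields on $\R^n$ that are polynomial of degree at most $m$. Let $\mathcal G\subseteq\mathcal P$ consist of those that are positive definite at $0$. Let $\mathcal J$ be the space of $(m+1)$-jets of maps $u:(\R^k,0)\to(\R^{n-k},0)$. In the notation of (\ref{eqgraph}), put $T_{jl}=\pi A_{jl}$ for the graph of $u$. If this graph is totally umbilic, the two $\R^{n-k}$-valued functions
$$g_{11}T_{12}-g_{12}T_{11},\qquad g_{11}T_{22}-g_{22}T_{11}$$
vanish. Their $(m-1)$-jets at $0$ depend only on the $m$-jet of the metric and the $(m+1)$-jet of $u$. They define a smooth map $\Phi$ on $\mathcal G\times\mathcal J$.

This map is a submersion. To see this, add to the metric the tensor
$$\sum_{\alpha,j,l}\big(v^\alpha-u^\alpha(z)\big)\,S^\alpha_{jl}(z)\,dz^jdz^l,\qquad S^\alpha_{jl}=S^\alpha_{lj}.$$
The metric is unchanged at the points of the graph. The functions $T_{jl}$ change by $-\frac12GS_{jl}$, where $G$ is the invertible Gram matrix of the gradients of the $v^\alpha-u^\alpha$. So $T_{12}$ and $T_{22}$ can be varied arbitrarily while $T_{11}$ stays fixed. Consequently $Z=\Phi^{-1}(0)$ is a manifold, and for large $m$
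$$\dim Z\le\dim\mathcal P+(n-k)\left[\binom{m+1+k}{k}-2\binom{m-1+k}{k}\right]<\dim\mathcal P-n .$$

Let $K\subseteq M$ be a closed coordinate ball, and let $Z'\subseteq Z$ be compact. Consider the metrics whose $m$-jet at each point of $K$, translated to $0$, lies outside the projection of $Z'$ to $\mathcal G$. They form an open set. This set is also dense. Indeed, given $\bar g$, the $P\in\mathcal P$ for which $\bar g+P$ violates the condition lie in the image of a smooth map $K\times Z\to\mathcal P$, which is a null set. We choose a small $P$ outside this image and cut it off outside $K$.

Now let $Z'$ run through a countable compact exhaustion of $Z$. Let $K$ run through a finite cover of $M$, with all orderings of the coordinates. The intersection of the resulting open and dense sets contains no metric with a totally umbilic $k$-dimensional submanifold.
\end{proof}

\end{document}
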